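\documentclass[12pt]{report}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\contentsname}{Table of Contents}
\renewcommand{\bibname}{References}

\begin{document}

\begin{center}
{\LARGE\bf The Exact Range of the Angular Momentum\\[2mm]
Imparted to Test Particles by\\[2mm] Gravitational Waves}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\tableofcontents

\chapter{GRAVITATIONAL WAVES AND TEST PARTICLES}

\section{Introduction}

A ring of corks on a pond is squeezed one way and then the other as a ripple goes by. A ring of free particles responds to a gravitational wave in much the same way, and it is usually still moving when the wave has gone.

Can the ring be left with angular momentum? How much, for a given gain of energy? And which final motions are possible at all? The first question is the subject of Shoaib's thesis \cite{Sh}. All three are answered here without a weak field approximation.

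Let a plane wave of duration $T$ strike a circular ring at rest, with moment of inertia $I_0$, and suppose that no caustic forms while the wave is passing. We shall find exactly which pairs of kinetic energy $K$ and angular momentum $L$ can result. In particular,
\begin{equation}\label{main}
L^2\le (2KT)^2+\frac{8}{3\sqrt3}\,T\sqrt{I_0}\,(2K)^{3/2},
\end{equation}
and neither coefficient can be lowered. This follows from a necessary and sufficient condition on the final state of a cloud of particles, which holds in general vacuum spacetimes as well as for plane waves.

The rest of this chapter describes the cloud and the waves. Earlier work is reviewed in chapter two. The possible final states are determined in chapter three. Chapter four treats the angular momentum and applies the results to several spacetimes, and chapter five gives a summary. The constructions are carried out in three appendices.

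\section{The idealized cloud}

We use signature $(-,+,+,+)$ and $c=1$. Take a timelike geodesic with proper time $t\in[0,T]$ and a parallel orthonormal frame. A neighbouring free particle at position $x$ obeys
\begin{equation}\label{dev}
\ddot x=-\E(t)x,\qquad \E_{ij}=R_{i0j0},\qquad \tr\E=\mathrm{Ric}_{00}.
\end{equation}
The tidal matrix $\E$ is symmetric and of size $n=3$. It is traceless in vacuum, and $\tr\E\ge0$ under the strong energy condition.

The particles start at relative rest. Hence $x(t)=D(t)x(0)$, where
\begin{equation}\label{jac}
\ddot D=-\E D,\qquad D(0)=\one,\qquad \dot D(0)=0 .
\end{equation}
A \emph{caustic} is a time at which $\det D=0$. At other times the velocity field is $\dot x=\Theta x$, with $\Theta=\dot DD^{-1}$. The Wronskian $D^{\mathsf T}\dot D-\dot D^{\mathsf T}D$ is constant and so vanishes, which makes $\Theta$ symmetric. We call $(D,\Theta)$ at $t=T$ the \emph{final state}.

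Summing over the particles, define
\begin{equation}\label{defs}
N=\sum m\,xx^{\mathsf T},\qquad K=\tfrac12\sum m|\dot x|^2,\qquad
L_{ij}=\sum m\,(x_i\dot x_j-x_j\dot x_i).
\end{equation}
The cloud is initially \emph{round} if $N(0)=(I_0/n)\one$, where $I_0=\sum m|x(0)|^2$.

\section{Plane sandwich waves}

Consider the metric
\begin{equation}\label{pw}
ds^2=-du\,dv-\E_{ij}(u)x^ix^j\,du^2+(dx^1)^2+(dx^2)^2,
\end{equation}
where $\E$ is a smooth symmetric $2\times2$ matrix supported in $(0,T)$. It is a vacuum solution if and only if $\tr\E=0$ \cite{EK}.

In the flat regions put $u=x^0-x^3$ and $v=x^0+x^3$. A particle initially at rest has $\dot u=1$ throughout, so $u$ serves as its proper time. Its transverse motion obeys (\ref{dev}) exactly, now with $n=2$. Behind the wave, normalization of the four-velocity gives $\dot v=1+|\dot x|^2$, and so $\dot x^0=1+\frac12|\dot x|^2$.

Thus $K$ is the exact relativistic kinetic energy in the frame of the central particle, and $L=L_{12}$ is the exact angular momentum about the direction of propagation. This holds for a ring of any size.

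\chapter{REVIEW OF EARLIER WORK}

The first section of this chapter examines the formula proposed in \cite{Sh}. The second describes later work on gravitational memory and what it leaves open.

\section{The geodesic analysis of spin}

Shoaib \cite{Sh} showed that Sharif's spin formula \cite{Sharif} gives nonzero answers in isotropic universes, and so rejected it. He turned instead to the vorticity $\omega_{ab}$ of observers with four-velocity $u\propto\partial_0$. He obtained $\omega_{i0}=-\frac12\Gamma^0_{0i}$, with nonzero values for plane and cylindrical waves.

That formula cannot be retained. Vorticity satisfies $\omega_{ab}u^b=0$, so the components $\omega_{i0}$ vanish for these observers. In the wave metrics the observers are also hypersurface orthogonal, so all of $\omega_{ab}$ vanishes. The term $u_{[a,b]}$, which is dropped in section 4.2 of \cite{Sh}, cancels the term that is kept.

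Our cloud has no vorticity either, because $\Theta$ is symmetric. It can nevertheless carry angular momentum, as chapter four shows.

\section{Memory of plane waves}

The velocities left by polarized waves were studied by Zhang, Duval, Gibbons and Horvathy \cite{ZDGH}. Maluf et al.\ \cite{Maluf} found numerically that gyratonic waves change the energy and angular momentum of particles. Ben Achour and Uzan \cite{BU} classified the conditions for displacement and velocity memory, and profiles giving pure displacement continue to be studied \cite{Zhao}.

Flanagan et al.\ \cite{FGHN} expressed persistent observables through the solutions of (\ref{dev}). Harte et al.\ \cite{HMOS} reduced these to four memory tensors. They asked which tensors are possible for some waveform, and derived the algebraic constraints that follow from Wronskians. In beam optics, where the same equation occurs, Balandin and Orlov \cite{BO} showed that every uncoupled transfer matrix is a product of thin quadrupole lenses and drifts.

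It is classical that shear causes focusing; see \cite{BP,CK} for plane waves. Brown and Freedman \cite{BF} kept the shear in Raychaudhuri's equation to improve long-time volume bounds in homogeneous spaces.

We have found no earlier determination of the exact set of final states, and no sharp bound on the angular momentum. These are the new results below.

\chapter{THE POSSIBLE FINAL STATES}

In the first section the motion is split into a change of size and a distortion. In the second we find the largest distortion compatible with a given contraction. The third section gives the resulting criterion.

\section{Size and distortion}

For symmetric $X$ write $\|X\|^2=\tr X^2/n$. Away from caustics put
\[
r=|\det D|^{1/n},\qquad D=rG,\qquad \Theta=-y\one+\sigma,\qquad \tr\sigma=0 .
\]
Thus $y$ is the rate of contraction and $\sigma$ is the shear. Let $s=\|\sigma\|$ and $q=\tr\E/n$. The definition of $\Theta$ and the trace of $\dot\Theta+\Theta^2=-\E$ give
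\begin{equation}\label{sys}
\dot r=-yr,\qquad \dot G=\sigma G,\qquad \dot y=y^2+s^2+q .
\end{equation}
The last equation is Raychaudhuri's. For the final state we write
\[
R=r(T),\qquad Y=Ty(T).
\]

For $G\in SL(n,\mathbb R)$ define the \emph{distortion} $\delta(G)$ as the infimum of $\int\|\sigma\|\,dt$ over all piecewise continuous, symmetric, traceless $\sigma$ that carry $\one$ to $G$ under $\dot G=\sigma G$. This is a standard sub-Riemannian distance. It is finite by Chow's theorem \cite{Mont}, since commutators of shears span the rotations.

It is bounded below by the logarithmic strain:
\begin{equation}\label{rho}
\delta(G)\ge\rho(G):=\tfrac12\|\ln GG^{\mathsf T}\| .
\end{equation}
Indeed, along any path,
\[
\frac{d}{dt}\rho^2=\frac1n\tr(\sigma\ln GG^{\mathsf T})\le2s\rho .
\]
Equality holds in (\ref{rho}) if $G=e^X$ with $X$ symmetric, as a constant shear shows.

\section{The comparison solution}

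For $\ell,\lambda>0$ consider
\begin{equation}\label{F}
F(\ell,\lambda)=\frac{e^{\ell\lambda}+\lambda^2e^{-\ell/\lambda}}{1+\lambda^2}
=1+\ell^2\int_0^1\!\!\int_0^{1-a}e^{\ell(a\lambda-b/\lambda)}\,db\,da .
\end{equation}
This function also occurs in Bennett's inequality in probability \cite{Ben}. The first form shows that $F$ increases strictly from $1$ to $\infty$ with $\ell$. The second shows that it does the same with $\lambda$.

Hence, for $a>1$, the curve $F(\ell,\lambda)=a$ has $\ell$ falling continuously from $\infty$ to $0$ as $\lambda$ grows. For $b>1$, the curve $F(\ell,1/\lambda)=b$ has $\ell$ rising from $0$ to $\infty$. The two curves cross exactly once. So, whenever $0<R<1<R(1+Y)$, the equations
\begin{equation}\label{Lam}
F(\ell,\lambda)=\frac1R,\qquad F(\ell,1/\lambda)=R(1+Y)
\end{equation}
have a unique solution. We denote the resulting $\ell$ by $\Lambda(R,Y)$.

Put $\mu=\frac12(\lambda+1/\lambda)\ge1$. Multiplying the two equations gives
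\begin{equation}\label{Y}
Y=\frac{\sinh^2\mu\ell}{\mu^2}\ \ge\ \sinh^2\ell ,
\end{equation}
with equality when $\lambda=1$, that is, when $R=1/\cosh\ell$.

Now let $R,\ell,\lambda$ be any positive numbers, and set
\[
p=\frac1{1+\lambda^2},\qquad A=Re^{\ell\lambda},\qquad B=Re^{-\ell/\lambda}.
\]
Define on $[0,T]$
\begin{equation}\label{star}
r_*=\Big(1+(A-1)\frac tT\Big)^{p}\Big(1+(B-1)\frac tT\Big)^{1-p},\qquad y_*=-\frac{\dot r_*}{r_*}.
\end{equation}
Let $\alpha$ and $\beta$ be the logarithmic derivatives of the two linear factors. Then $\dot\alpha=-\alpha^2$, $\dot\beta=-\beta^2$ and $y_*=-p\alpha-(1-p)\beta$. Also $\alpha>\beta$, because $A>B$. It follows that
\[
\dot y_*-y_*^2=s_*^2,\qquad s_*=\sqrt{p(1-p)}\,(\alpha-\beta)>0 .
\]
Direct substitution gives $r_*(0)=1$, $r_*(T)=R$, and
\begin{equation}\label{ends}
1-Ty_*(0)=RF(\ell,\lambda),\qquad 1+Ty_*(T)=\frac{F(\ell,1/\lambda)}{R},\qquad \int_0^Ts_*\,dt=\ell .
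\end{equation}
Finally, the function $P=1/s_*$ satisfies $\dot P=(\alpha+\beta)P$. Therefore
\begin{equation}\label{P}
\dot P+2y_*P=\frac{1-2p}{\sqrt{p(1-p)}}=\lambda-\frac1\lambda ,
\end{equation}
which is constant.

\section{General criterion for the final state}

Suppose that $q\ge0$ and that there is no caustic in $[0,T]$. By (\ref{sys}), $\ddot r=-(s^2+q)r$. If $s^2+q$ vanishes identically, then so do $y$, $\Theta$ and $\E$. Otherwise $r$ is concave and not linear, with $\dot r(0)=0$. Comparison with its tangents at $0$ and $T$ then gives $R<1<R(1+Y)$.

Choose $\ell$ and $\lambda$ by (\ref{Lam}), and let $\eta=y-y_*$. By (\ref{ends}),
\[
\eta(0)=\eta(T)=0,\qquad \int_0^T\eta\,dt=0 .
\]
Raychaudhuri's equation reads
\[
s^2+q=s_*^2+\dot\eta-2y_*\eta-\eta^2 .
\]
Multiply by $P$, and use (\ref{P}) together with $Ps^2=2s-s_*+P(s-s_*)^2$. The result is
\[
2s+P\big[(s-s_*)^2+\eta^2+q\big]=2s_*+\frac{d}{dt}(P\eta)-\Big(\lambda-\frac1\lambda\Big)\eta .
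\]
The last two terms integrate to zero, leaving the identity
\begin{equation}\label{id}
\int_0^Ts\,dt=\Lambda(R,Y)-\frac12\int_0^TP\big[(s-s_*)^2+\eta^2+q\big]\,dt .
\end{equation}
The last integral is positive, since $s(0)=0<s_*(0)$. The left side is at least $\delta(G)$. This proves part (a) of the following theorem.

\begin{theorem}\label{T1}
Fix $T>0$, and let $n=2$ or $3$.
\begin{enumerate}
\item[(a)] If $\tr\E\ge0$ and there is no caustic in $[0,T]$, then either $\E\equiv0$ or the final state satisfies
\begin{equation}\label{crit}
0<R<1<R(1+Y),\qquad \delta(G)<\Lambda(R,Y).
\end{equation}
\item[(b)] Every pair $(D,\Theta)$ with $\det D>0$ and $\Theta$ symmetric that satisfies (\ref{crit}) is produced in vacuum with no caustic in $[0,T]$.
\item[(c)] For each $m\ge1$, every pair with $(-1)^m\det D>0$ and $\Theta$ symmetric is produced in vacuum with exactly $m$ caustics in $[0,T]$.
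\end{enumerate}
In (b) and (c) the spacetime is a smooth sandwich wave (\ref{pw}) if $n=2$. If $n=3$ it is an analytic Ricci-flat neighbourhood of a timelike geodesic.
\end{theorem}

Parts (b) and (c) are proved in Appendices 1 and 2. Thus (\ref{crit}) is the only restriction on the final state, and it disappears once a caustic is allowed.

For particles that are initially moving, one needs the whole transfer matrix from $(x,\dot x)$ at $t=0$ to $(x,\dot x)$ at $t=T$. Its four blocks are equivalent to the four memory tensors of \cite{HMOS}. The Wronskian constraints say that it is symplectic. Appendix 3 shows that there is no further constraint, which answers the question raised in \cite{HMOS}.

\begin{theorem}\label{T2}
For every $T>0$, every element of $Sp(4,\mathbb R)$ is the transfer matrix of a smooth vacuum sandwich wave supported in $(0,T)$, caustics being allowed.
\end{theorem}

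\chapter{ANGULAR MOMENTUM IMPARTED TO TEST PARTICLES}

The first section gives the angular momentum, and the least energy that must accompany it, in a general spacetime. The second treats plane waves in full and then the other spacetimes considered in \cite{Sh}.

\section{General formula}

From (\ref{defs}) we have $N=DN(0)D^{\mathsf T}$ and
\begin{equation}\label{LK}
(L_{ij})=N\Theta-\Theta N,\qquad 2K=\tr(\Theta N\Theta).
\end{equation}
So the cloud has angular momentum exactly when its principal axes are not aligned with those of the shear. In axes where $N=\diag(N_i)$,
\[
L_{ij}=(N_i-N_j)\Theta_{ij},\qquad
2K=\sum_iN_i\Theta_{ii}^2+\sum_{i<j}(N_i+N_j)\Theta_{ij}^2 .
\]
Since $\sum\Theta_{ii}=-nY/T$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
2K\ \ge\ \frac{n^2Y^2}{T^2\sum_iN_i^{-1}}+\sum_{i<j}\frac{N_i+N_j}{(N_i-N_j)^2}\,L_{ij}^2 .
\end{equation}
Terms with $N_i=N_j$ are omitted, as $L_{ij}=0$ for them. The last sum is the classical energy of irrotational flow in a turning ellipsoid \cite{Chandra}.

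For given $D$, $Y$ and $L_{ij}$, a suitable $\Theta$ gives equality in (\ref{CS}). Every larger $K$ is obtained by varying $\Theta_{11}-\Theta_{22}$. This does not affect (\ref{crit}), which does not involve the final shear.

For an initially round cloud, $N=(I_0/n)R^2GG^{\mathsf T}$. The strain can then be read from the final shape:
\[
\rho^2=\frac1{4n}\sum_i\ln^2\frac{N_i}{\bar N},\qquad \bar N=(\det N)^{1/n}.
\]
Equations (\ref{rho}), (\ref{Y}) and (\ref{crit}) give $Y>\sinh^2\rho$.

Conversely, given $N$, take any $\ell>\rho$ and put
\[
R=1/\cosh\ell,\qquad Y=\sinh^2\ell,\qquad G=(N/\bar N)^{1/2},\qquad I_0=n\bar N/R^2 .
\]
Then (\ref{crit}) holds and Theorem \ref{T1}(b) applies. Letting $\ell$ decrease to $\rho$, we obtain the following.

\begin{theorem}\label{T3}
Let an initially round cloud meet no caustic in $[0,T]$, in any spacetime with $\tr\E\ge0$ and $\E\not\equiv0$. Then
\begin{equation}\label{gen}
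2K>\frac{n^2\sinh^4\rho}{T^2\sum_iN_i^{-1}}+\sum_{i<j}\frac{N_i+N_j}{(N_i-N_j)^2}\,L_{ij}^2 .
\end{equation}
For given final $N$ and $L_{ij}$, the right side is the infimum of $2K$ over vacuum spacetimes and round initial clouds.
\end{theorem}

For $n=3$ the final shape cannot be eliminated from this bound. Keep $I_0$ and $T$ fixed, and take $R=1/\cosh\ell$, $Y=\sinh^2\ell$ and
\[
G=\diag(e^{a\ell},1,e^{-a\ell}),\qquad 1<a<\sqrt{3/2}.
\]
Then $\delta(G)=a\ell\sqrt{2/3}<\ell$, so (\ref{crit}) holds. As $\ell\to\infty$ we have $N_1\to\infty$, $N_2\to0$ and $Y^2N_3\to0$. The right side of (\ref{CS}) therefore tends to zero if $L_{12}$ is held fixed and the other components vanish. So any angular momentum can be imparted with arbitrarily little energy, by drawing the cloud into a needle. We shall now see that a plane wave cannot do this without a caustic.

\section{Applications}

\subsection{Plane gravitational waves}

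Take $n=2$ and an initially round ring, and use the dimensionless variables
\[
k=\frac{2KT^2}{I_0},\qquad j=\frac{LT}{I_0}.
\]
Here $N_{1,2}=\frac12I_0R^2e^{\pm2\rho}$, and (\ref{CS}) becomes
\begin{equation}\label{jrho}
j^2\le R^2\tanh^22\rho\,\big(k\cosh2\rho-R^2Y^2\big).
\end{equation}
Where the right side is positive, it increases strictly with $\rho$. By Theorem \ref{T1}, the attainable strains for given $R$ and $Y$ are exactly $0\le\rho<\Lambda(R,Y)$. We therefore define
\begin{equation}\label{jmax}
j_{\max}(k)^2=\sup_{\ell,\lambda>0}U\,(k-W),\qquad
U=\frac{R^2\sinh^22\ell}{\cosh2\ell},\qquad W=\frac{R^2Y^2}{\cosh2\ell},
\end{equation}
with $R=1/F(\ell,\lambda)$ and $Y$ given by (\ref{Y}).

A nonzero wave has $Y>0$, hence $k>0$. If also $j\ne0$, then (\ref{jrho}) gives $|j|<j_{\max}(k)$. Conversely, suppose $|j|<j_{\max}(k)$. Choose $\ell,\lambda$ and then $0<\rho<\ell$ so that (\ref{jrho}) holds. Take $D=R\diag(e^\rho,e^{-\rho})$, and choose $\Theta$ as described after (\ref{CS}). Theorem \ref{T1}(b) then supplies a wave that imparts exactly this $k$ and $j$.

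It remains to estimate $j_{\max}$.

\medskip\noindent\textbf{1. Upper bound.}
Put $w=\sinh^2\ell$ and $a=R^2w^2/\cosh2\ell$. Then $W\ge a$ by (\ref{Y}), and $U=4a+4a/w$. Since $R<1$ we have $a\le w^2$, so $a/w\le\sqrt a$. Only $a<k$ can contribute to the supremum, and then
\[
U(k-W)\le4a(k-a)+4\sqrt a\,(k-a)\le k^2+\frac8{3\sqrt3}k^{3/2}.
\]

\medskip\noindent\textbf{2. Small energy.}
Take $\lambda=1$ and $\ell^4=k/3$. As $k\to0$ we have $U\sim4\ell^2$ and $W\sim\ell^4$. Thus $U(k-W)\sim\frac8{3\sqrt3}k^{3/2}$, which matches the upper bound.

\medskip\noindent\textbf{3. Lower bound.}
Fix $k>0$, take $\lambda=1-(\ln k)/(2\ell)$, and let $\ell\to\infty$. Then
\[
F(\ell,\lambda)\sim\frac{e^\ell}{2\sqrt k},\qquad
RY=F(\ell,1/\lambda)-R\sim\frac{\sqrt k\,e^\ell}{2}.
\]
Hence $U\to2k$ and $W\to k/2$, which gives $j_{\max}(k)\ge k$.

\medskip\noindent\textbf{4. Large energy.}
If $Y\ge\sinh\ell\cosh\ell$, then $U\le4W$, and so $U(k-W)\le k^2$. We show that $U<10$ in every other case.

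If $\ell\le3/2$, then $U\le\sinh3\tanh3<10$. If $\lambda\ge1$, then $F\ge\cosh\ell$ and $U\le2$. There remains the case $\ell>3/2$ and $\lambda<1$. Here $F\ge\frac12e^{\ell\lambda}$, so
\[
U\le2e^{2\ell(1-\lambda)} .
\]
For $\mu\ge1$ the $\mu$-derivative of $\ln(\mu^{-1}\sinh\mu\ell)$ is at least $\ell-1\ge\ell/3$. Also $2(\mu-1)\ge(1-\lambda)^2$. So (\ref{Y}) and $Y<\sinh\ell\cosh\ell$ give
\[
\frac{\ell(1-\lambda)^2}{3}\le\ln\frac{Y}{\sinh^2\ell}<\ln\coth\ell\le\frac2{e^{2\ell}-1}.
\]
Consequently
\[
\ell^2(1-\lambda)^2<\frac{6\ell}{e^{2\ell}-1}\le\frac9{e^3-1}<\frac12 ,
\]
and $U<2e^{\sqrt2}<10$. It follows that $U(k-W)\le k^2$ in all cases once $k\ge10$. We have proved the following theorem, which contains (\ref{main}).

\begin{theorem}\label{T4}
Consider the vacuum sandwich waves of duration $T$ that form no caustic in $[0,T]$. The pairs $(k,j)$ that they impart to a round ring at rest are exactly $(0,0)$ and those with
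\[
k>0,\qquad |j|<j_{\max}(k).
\]
The function (\ref{jmax}) satisfies
\[
k^2\le j_{\max}(k)^2\le k^2+\frac8{3\sqrt3}k^{3/2}.
\]
The upper bound is asymptotically exact as $k\to0$. The lower bound is exact for $k\ge10$, where the attainable range is therefore $|L|<2KT$.
\end{theorem}

The hypothesis on caustics is needed. With two caustics, Theorem \ref{T1}(c) allows $Y=0$, $\rho>0$ and arbitrarily large $R$. Then (\ref{jrho}) admits every $L$ with every $K>0$.

\subsection{Rotation of the ring by a plane wave}

A ring may also end up circular but turned through an angle $\vartheta\in[-\pi,\pi]$. A related weak field effect on gyroscopes is described in \cite{SO}.

To apply Theorem \ref{T1} we need the distortion of a rotation. Shortest paths for $\delta$ on $SL(2,\mathbb R)$ exist, and up to transposition they have the form $e^{\tau(X+bJ)}e^{-\tau bJ}$ \cite{BR}. Here $\tau$ is the length, $X$ is symmetric and traceless with $X^2=\one$, $b$ is real, and $J$ is the rotation through $\pi/2$.

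Since $(X+bJ)^2=(1-b^2)\one$, the endpoint is a rotation exactly when $\tau\sqrt{b^2-1}=m\pi$ for an integer $m\ge1$. Its angle is then $\pm(\sqrt{\tau^2+m^2\pi^2}-m\pi)$ modulo $2\pi$. The shortest path has $m=1$, which gives the known value $\delta^2=\vartheta^2+2\pi|\vartheta|$.

By Theorem \ref{T1} and (\ref{Y}), a rotation through $\vartheta\neq0$ can be produced without a caustic, for some final size, if and only if
\begin{equation}\label{rot}
Y>\sinh^2\sqrt{\vartheta^2+2\pi|\vartheta|}\,.
\end{equation}
With two caustics the ring can be turned through any angle and left at rest at its original size.

\subsection{Cylindrical gravitational waves}

Consider an Einstein--Rosen wave and a geodesic off the axis with $\varphi$ and $z$ constant. The reflections in $\varphi$ and $z$ about this geodesic are isometries. So the radial, azimuthal and axial directions form a parallel frame in which $\E$ is diagonal. Then $D=\diag(D_i)$, and
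\begin{equation}\label{diag}
L_{ij}=N_{ij}(0)\,(D_i\dot D_j-D_j\dot D_i).
\end{equation}
A round cloud therefore receives no angular momentum, at any amplitude. A cloud whose axes are tilted to this frame can receive some. The same holds for linearly polarized plane waves. For other geodesics, and for cylindrical waves with two polarizations, Theorem \ref{T3} applies.

\subsection{The Friedmann and De Sitter models}

Along a comoving Friedmann geodesic, and along any timelike De Sitter geodesic, $\E$ is a multiple of $\one$. So is $D$, and hence $L_{ij}=0$ for every cloud. Since $\E$ is a tensor, the static and Lemaitre forms of the De Sitter metric give the same answer. These are the consistency tests set in \cite{Sh}.

\subsection{The Kasner and G\"odel models}

Along a comoving Kasner geodesic $\E$ is diagonal, again by reflection symmetry. Along a world line of the G\"odel dust, which has angular velocity $\Omega$, we have $\E=\diag(\Omega^2,\Omega^2,0)$ in a parallel frame. Equation (\ref{diag}) holds in both cases, so a round cloud released at rest gains no angular momentum. The rotation of the G\"odel dust itself belongs to its initial data.

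\chapter{SUMMARY AND CONCLUSION}

Chapter 2 showed that the angular momentum given to free particles cannot be measured by their vorticity, as was proposed in \cite{Sh}. It is the commutator (\ref{LK}) of the shape of the cloud with its shear.

In chapter 3 the final states of a cloud released from rest were determined completely. Without caustics they are described by the single criterion (\ref{crit}). With caustics only the sign of $\det D$ and the symmetry of $\Theta$ are restricted, and plane waves realize every symplectic transfer matrix.

Chapter 4 gave the exact range of the angular momentum that a plane wave can impart to a round ring without a caustic. Its upper limit grows as $K^{3/4}$ at small energy and equals $2KT$ at large energy. In general spacetimes the sharp statement is (\ref{gen}), which necessarily involves the final shape.

The plane wave results are exact for rings of any size. Those for general spacetimes concern clouds small enough for geodesic deviation to apply, and the vacuum metrics that show their sharpness are local. We have not determined which final states can be produced by radiation from an isolated source.

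\chapter*{APPENDIX 1}
\addcontentsline{toc}{chapter}{APPENDIX 1}
\setcounter{equation}{0}
\renewcommand{\theequation}{A1.\arabic{equation}}

Here we construct the tidal matrices needed for Theorem \ref{T1}(b) and (c). A \emph{state} is a pair $z=(D,\Theta)$ with $D$ invertible and $\Theta$ symmetric. It determines $r$, $G$, $y$ and $\sigma$ as in chapter 3.

Suppose that a piecewise continuous traceless $\E$ on $[0,t_0]$, where $0\le t_0<T$, leads to the state $z_0$ with $m\ge0$ caustics. Suppose that each is a simple zero of $\det D$. Let $z_1$ be a state whose determinant has the same sign as that of $z_0$. Assume that some smooth function $y$ on $[t_0,T]$ satisfies
\begin{equation}\label{hyp}
\begin{gathered}
y(t_0)=y_0,\qquad y(T)=y_1,\qquad \int_{t_0}^Ty\,dt=\ln\frac{r_0}{r_1},\\
\dot y>y^2,\qquad \int_{t_0}^T\sqrt{\dot y-y^2}\,dt>\delta(G_1G_0^{-1}).
\end{gathered}
\end{equation}
We shall prove that $z_1$ is the final state of a traceless $\E$ with exactly $m$ caustics. This $\E$ can be taken smooth with support in $(0,T)$, or alternatively real analytic. The method is to reach all states near $z_1$ by a continuous family of rough controls, to smooth these, and to apply Brouwer's theorem.

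\medskip\noindent\textbf{1. The size.}
Take smooth $\phi_1,\phi_2$ vanishing at $t_0$, with
\[
\phi_1(T)=1,\qquad \int\phi_1=0,\qquad \phi_2(T)=0,\qquad \int\phi_2=1 .
\]
For $z$ near $z_1$, add multiples of these to $y$ so that the first line of (\ref{hyp}) holds with $z$ in place of $z_1$. Call the result $y_z$. Then $s_z=(\dot y_z-y_z^2)^{1/2}$ is positive and continuous in $(z,t)$. Its integral $\ell_z$ exceeds $\delta(G_1G_0^{-1})$ by a fixed margin.

\medskip\noindent\textbf{2. The distortion.}
We first recall the usual short paths of sub-Riemannian geometry \cite{Mont}. Choose a basis $X_i$ of the symmetric traceless matrices. Choose also pairs $(Z_a,Z_a')$ of such matrices whose commutators form a basis of the antisymmetric ones. For $b\ge0$ put
\[
C_a(b)=e^{\sqrt bZ_a}e^{\sqrt bZ'_a}e^{-\sqrt bZ_a}e^{-\sqrt bZ'_a},
\]
and for $b<0$ use $|b|$ with $Z_a$ and $Z_a'$ exchanged. Then $C_a$ is $C^1$, with derivative $[Z_a,Z_a']$ at $0$. So the map
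\[
(c,b)\mapsto\prod_ie^{c_iX_i}\prod_aC_a(b_a)
\]
is a local diffeomorphism into $SL(n,\mathbb R)$ at the origin. Every $H$ near $\one$ is therefore reached by a bounded number of steps of constant unit shear, in fixed directions. The step lengths are continuous in $H$ and vanish at $H=\one$.

Approximate a nearly shortest path to $G_1G_0^{-1}$ by a step function, and close the gap with a short path. This gives a fixed sequence of steps reaching $G_1G_0^{-1}$, of length as near $\delta(G_1G_0^{-1})$ as we please. Follow it by the short path to $G(z)G_1^{-1}$. Use up the remaining length by going out and back in one fixed direction.

For $z$ in a small closed ball $\mathcal B$ about $z_1$, of radius $\varepsilon$, we obtain a unit step function $e_z$ on $[0,\ell_z]$ that carries $G_0$ to $G(z)$. Put
\[
\sigma_z(t)=s_z(t)\,e_z\Big(\int_{t_0}^ts_z\Big).
\]
This family is bounded, and it is continuous in $z$ with values in $L^2$. With $\sigma=\sigma_z$ and $q=0$, the system (\ref{sys}) has $y=y_z$ and ends at the values of $r$, $G$ and $y$ that belong to $z$.

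\medskip\noindent\textbf{3. The shear at the ends.}
Mollify $\sigma_z$. On short intervals at the two ends, use a cutoff to join it to $\sigma_0$ and to the shear of $z$. Since $\mathcal B$ is compact, the change can be made small in $L^2$ uniformly in $z$. Solutions of (\ref{sys}) depend continuously on $\sigma\in L^2$. So the new solutions exist on $[t_0,T]$, and they end at states within $\varepsilon/2$ of $z$.

For these solutions define $\E_z=-\dot\Theta-\Theta^2$. It is symmetric and continuous in $(z,t)$, and it is traceless by the equation for $y$. The invertible matrix $D=rG$ solves $\ddot D=-\E_zD$. Extend $\E_z$ to $[0,t_0]$ by the given tidal matrix.

\medskip\noindent\textbf{4. Exact arrival.}
Extend $\E_z$ by zero outside $[0,T]$. Either cut it off near $0$ and $T$ and mollify it, or convolve it with a narrow Gaussian. Both operations preserve symmetry and zero trace. Both converge to the identity in $L^1$, uniformly on our compact family.

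By Gronwall's inequality the solutions of (\ref{jac}) then converge in $C^1$, uniformly in $z$. So, for fine enough smoothing, $\det D$ still has exactly $m$ zeros, and the final state $\Phi(z)$ is continuous with $|\Phi(z)-z|<\varepsilon$. The map $z\mapsto z_1+z-\Phi(z)$ sends $\mathcal B$ into itself. At a fixed point we have $\Phi(z)=z_1$, as required.

\medskip\noindent\textbf{Proof of (b).}
Take $t_0=0$ and $y=y_*$. Then (\ref{hyp}) follows from (\ref{Lam}), (\ref{ends}) and (\ref{crit}).

\medskip\noindent\textbf{Proof of (c).}
Choose $t_0\in(0,T)$ so that $\tau=T-t_0$ satisfies $1+\tau y_1>0$. Let $\E=\diag(\omega^2,-\omega^2)$ on $[t_0-\xi/\omega,\,t_0]$ and $\E=0$ earlier. If $n=3$, append a diagonal entry $0$ to $\E$ and $1$ to $D$. Take $\xi$ slightly above $(m-\frac12)\pi$. There are then $m$ simple caustics, and
\[
D_0=\diag(\cos\xi,\cosh\xi),\qquad ny_0=\omega(\tan\xi-\tanh\xi)<0 .
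\]
Fix $\xi$ so near $(m-\frac12)\pi$ that $R=r_1/r_0$ satisfies $R(1+\tau y_1)>1$. As $\omega\to\infty$, the matrix $D_0$ stays fixed while $y_0\to-\infty$. For large $\omega$ we can therefore solve
\[
F(\ell,\lambda)=\frac{1-\tau y_0}{R},\qquad F(\ell,1/\lambda)=R(1+\tau y_1).
\]
Here $\ell\to\infty$ with $\omega$. For if $\ell$ stayed bounded along a sequence, the first equation would force $\lambda\to\infty$. Then $F(\ell,1/\lambda)\to1$, contradicting the second.

So for large $\omega$ we have $\ell>\delta(G_1G_0^{-1})$. By (\ref{ends}), the function $y_*$ of (\ref{star}), placed on $[t_0,T]$, satisfies (\ref{hyp}).

\medskip
For $n=2$ we insert the compactly supported $\E$ into (\ref{pw}). For $n=3$ we use the analytic $\E$ and Appendix 2.

\chapter*{APPENDIX 2}
\addcontentsline{toc}{chapter}{APPENDIX 2}

We show that every analytic, symmetric, traceless $3\times3$ matrix $\E(t)$ on $[0,T]$ is the tidal matrix of a timelike geodesic in a Ricci-flat metric. This is a routine use of the conformal method \cite{CB} and the Cauchy--Kovalevskaya theorem, included for completeness.

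Let $\Sigma$ have coordinates $(t,x^1,x^2)$, let $\Gamma$ be the $t$-axis, and let $A,B=1,2$. Put
\[
\hat h=-(1+\E_{AB}x^Ax^B)\,dt^2+\Big(1-\tfrac12(\E_{11}+\E_{22})\,x^Ax^A\Big)dx^Bdx^B .
\]
On $\Gamma$ the first derivatives of $\hat h$ vanish, $\hat R_{A0B0}=\E_{AB}$ and $\hat R_{1212}=\E_{11}+\E_{22}$. So the scalar curvature $\hat R$ vanishes there.

Let $S$ be the $\hat h$-traceless part of the tensor whose nonzero components are
\[
S_{00}=-\E_{13}x^1-\E_{23}x^2,\qquad S_{11}=-\E_{23}x^2,\qquad S_{22}=-\E_{13}x^1 .
\]
The trace removed is of third order in $x$. Both $S$ and its divergence vanish on $\Gamma$.

Write $(\mathcal Lw)_{ab}=\hat\nabla_aw_b+\hat\nabla_bw_a-\frac23\hat h_{ab}\hat\nabla^cw_c$, and solve in turn
\[
\hat\nabla^a(S+\mathcal Lw)_{ab}=0,\qquad
8\hat\Box\phi=\hat R\phi+\hat\chi_{ab}\hat\chi^{ab}\phi^{-7},\qquad \hat\chi=S+\mathcal Lw .
\]
The data on $x^2=0$ are $w=\partial_2w=0$, $\phi=1$ and $\partial_2\phi=0$. The symbol of the first system is $w\mapsto|\zeta|^2w+\frac13\zeta(\zeta\cdot w)$, which is invertible for non-null $\zeta$. So $x^2=0$ is non-characteristic for both problems. Analytic solutions exist near each point of $\Gamma$, and they fit together by uniqueness.

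On $\Gamma$ the equations give $\partial_2^2w=0$ and then $\partial_2^2\phi=0$. Hence $w$ and $\phi-1$ vanish there together with their first and second derivatives.

The tensors $h=\phi^4\hat h$ and $\chi=\phi^{-2}\hat\chi$ satisfy
\[
\tr_h\chi=0,\qquad \mathrm{div}_h\chi=0,\qquad \mathrm{Scal}(h)=-\chi_{ab}\chi^{ab}.
\]
These are the vacuum constraints on a timelike hypersurface. For a metric $g=(dx^3)^2+h(x^3)$, the tangential equations $\mathrm{Ric}_{ab}=0$ form a Cauchy--Kovalevskaya system in $x^3$. Solve it with data $h$ and $\partial_3h=2\chi$. By the contracted Bianchi identity the constraints obey a homogeneous linear system of the same type, so they remain zero. Thus $g$ is Ricci-flat near $\Gamma$.

All first derivatives of $g$ vanish on $\Gamma$. So $\Gamma$ is a geodesic, and the coordinate frame is parallel along it. There we have
\[
R_{A0B0}=\E_{AB},\qquad R_{A030}=-\partial_A\chi_{00}=\E_{A3}.
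\]
Finally $\mathrm{Ric}_{00}=0$ gives $R_{3030}=-\E_{11}-\E_{22}=\E_{33}$, which completes the proof.

\chapter*{APPENDIX 3}
\addcontentsline{toc}{chapter}{APPENDIX 3}

We prove Theorem \ref{T2}. Let $\mathcal S_T$ be the set of transfer matrices of smooth vacuum waves supported in $(0,T)$. Placing one wave after another gives $\mathcal S_T\mathcal S_{T'}\subset\mathcal S_{T+T'}$. As is usual in control theory \cite{Jur}, we show that $\mathcal S_T$ is dense and has an interior point.

\medskip\noindent\textbf{1. Density.}
Let $\mathcal H$ consist of the limits of transfer matrices of waves whose durations tend to zero. It is a closed semigroup. For invertible $D$ and symmetric $C$ write
\[
M_D=\begin{pmatrix}D&0\\0&D^{-\mathsf T}\end{pmatrix},\qquad
V_C=\begin{pmatrix}\one&0\\C&\one\end{pmatrix},\qquad
U_\tau=\begin{pmatrix}\one&\tau\one\\0&\one\end{pmatrix}.
\]
The last is free flight for a time $\tau$.

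Theorem \ref{T1}(c), with $\Theta=0$, gives a transfer matrix that differs from $M_D$ only in its upper right block. Replacing $\E(t)$ by $\epsilon^{-2}\E(t/\epsilon)$ multiplies that block and the duration by $\epsilon$. Hence every $M_D$ lies in $\mathcal H$.

Impulsive limits give $V_C\in\mathcal H$ for traceless $C$. Conjugation by the $M_D$ extends this to all indefinite $C$. Every symmetric matrix is a sum of two indefinite ones, so every $V_C$ lies in $\mathcal H$.

With $D=\tau^{-1/2}\one$ we have $M_DU_\tau M_D^{-1}=U_1$. Letting $\tau\to0$ gives $U_1\in\mathcal H$. So $\mathcal H$ contains
\[
U_1V_{-\one}U_1=\begin{pmatrix}0&\one\\-\one&0\end{pmatrix},
\]
and also its cube, which is its inverse. Together with the $M_D$ and $V_C$ this matrix generates $Sp(4,\mathbb R)$. Thus $\mathcal H=Sp(4,\mathbb R)$.

Given $S$, approximate $U_{-T}S$ by a very short wave and follow it by free flight up to time $T$. This shows that $\mathcal S_T$ is dense.

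\medskip\noindent\textbf{2. An interior point.}
Let $S(t)$ be the transfer matrix up to time $t$. A variation $\Delta\E$ of the profile gives, to first order,
\[
S(T)^{-1}\Delta S(T)=-\int_0^TS(t)^{-1}\begin{pmatrix}0&0\\ \Delta\E(t)&0\end{pmatrix}S(t)\,dt .
\]
Let $\mathfrak k$ be the space of matrices whose only nonzero block is a symmetric traceless one at the lower left. The range of the derivative is the span of the spaces $S(t)^{-1}\mathfrak k\,S(t)$ for $0<t<T$.

The conjugates of $\mathfrak k$ by all group elements span a nonzero ideal. Since $\mathfrak{sp}(4,\mathbb R)$ is simple, they span the whole algebra. Finitely many group elements suffice for this, and so do any elements close enough to them. By density, a succession of short waves makes $S(t)$ pass close to each in turn. For this profile the derivative is onto, so $\mathcal S_T$ contains an open set.

\medskip\noindent\textbf{3. Conclusion.}
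Let $\mathcal O\subset\mathcal S_{T/2}$ be open and nonempty. For any symplectic $S$, the open set $\mathcal O^{-1}S$ meets the dense set $\mathcal S_{T/2}$. Hence $S\in\mathcal S_{T/2}\mathcal S_{T/2}\subset\mathcal S_T$.

\end{document}
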